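\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ml}{\operatorname{ML}}
\newcommand{\tc}{t^{\circ}}
\newcommand{\Qc}{Q^{\circ}}

\title{Double Danielewski Surfaces and Cancellation:\\ an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs, over an arbitrary field, of the theorems of Gupta and Sen on double Danielewski surfaces. The Makar-Limanov invariant is found by computing one norm in two ways, with no homogenization of exponential maps. The isomorphism classes and automorphisms are read off from a basis, and the stable isomorphisms come from Hensel's lemma.
\end{abstract}

\noindent
{\small {\bf Keywords}. Danielewski Surface, Cancellation Problem, Makar-Limanov Invariant, Norm, Hensel's Lemma.}

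\section{Introduction}

Fix a field $k$, of any characteristic. All homomorphisms are $k$-algebra homomorphisms, and $A^{[n]}$ stands for a polynomial ring in $n$ variables over $A$. The Cancellation Problem is the following.

\smallskip
\noindent
{\bf Question}: Is an affine $k$-domain $A$ determined up to isomorphism by $A^{[1]}$?

\smallskip
The answer is yes in dimension one (\cite{AEH}). In dimension two it is no: the complex surfaces $x^ny=z^2-1$ of W. Danielewski are pairwise non-isomorphic and have isomorphic cylinders (\cite{Da}, \cite{Fi}). L. Makar-Limanov (\cite{ML}) studied such surfaces through their additive group actions, and A. Crachiola (\cite{C}) did so in arbitrary characteristic.

N. Gupta and S. Sen (\cite{GS}) introduced the \emph{double Danielewski surfaces}
$$
x^dy=P(x,z),\qquad x^et=Q(x,y,z),
$$
where $P$ is monic in $z$ and $Q$ is monic in $y$, both of degree at least two. They found the $\ml$-invariant, the isomorphism classes and the automorphisms, and showed that under a separability hypothesis these surfaces are counter-examples to cancellation. Their classification and their description of automorphisms were corrected in \cite{GS2}, and it is the corrected versions that concern us (see also Remark \ref{sharp}).

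The computation of the $\ml$-invariant in \cite{GS} passes through two successive associated graded rings, applies the homogenization theorem of \cite{DHM} twice, and then analyses homogeneous exponential maps. The corrected classification relies on this computation, and P. Evdokimova's extension to higher dimensions in characteristic zero (\cite{E}) follows the same route. The stable isomorphism in \cite{GS} is obtained by constructing a slice and determining a ring of invariants. Slices are also the tool of S. Gaifullin and M. Petrov (\cite{GP}).

The proofs below use none of these steps and quote only textbook algebra. We write down a $k[x]$-basis of the coordinate ring with one element of each degree in $z$. An inequality for a norm, together with an expansion in powers of $x$, then gives the $\ml$-invariant (Theorem \ref{ml}). The leading coefficients of the basis give the isomorphism classes (Theorem \ref{iso}, Corollary \ref{distinct}) and the automorphisms (Theorems \ref{auto} and \ref{endo}). Finally we exhibit one ring which is a polynomial ring over each of two given surfaces (Theorem \ref{stable}). This allows both $d$ and $e$ to vary, and yields the failure of cancellation (Corollary \ref{cancel}).

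Several ingredients have earlier sources. Lemma \ref{slice} is well known (see \cite{C}). Lemma \ref{norm} is a variant of the classical use of resultants to bound the Newton polygon of a polynomially parametrized curve, as in \cite{MW}. B. Alhajjar (\cite{A}) classified a closely related family in characteristic zero by using the invariance of the degree filtration, as we do in Theorem \ref{iso}. The ring $W$ in Theorem \ref{stable} is an algebraic form of Danielewski's fibre product. For other treatments of such cylinders in characteristic zero see \cite{FKZ} and \cite{MP}; the latter includes a double Danielewski surface.

\section{Exponential maps}

\noindent
{\bf Definition.}
An \emph{exponential map} on a $k$-domain $A$ is a homomorphism $\phi=\phi_U:A\to A[U]$ which reduces to the identity at $U=0$ and satisfies $\phi_V\phi_U=\phi_{U+V}$, where $\phi_V$ acts on coefficients. Its ring of invariants is $A^\phi=\{a\in A\mid\phi(a)=a\}$, and $\phi$ is \emph{non-trivial} if $A^\phi\ne A$. The intersection of all the rings $A^\phi$ is the \emph{Makar-Limanov invariant} $\ml(A)$.

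\smallskip
We need a single fact about exponential maps, and include its proof.

\begin{lem}\label{slice}
Let $\phi$ be a non-trivial exponential map on a $k$-domain $A$. Put $S=A^\phi\setminus\{0\}$ and $K=S^{-1}A^\phi$. Then $K\cap A=A^\phi$, and $S^{-1}A=K[u]$ for some $u$ transcendental over $K$.
\end{lem}

\begin{proof}
Extend $\phi$ to $S^{-1}A$. Its invariants there form the field $K$, so $K\cap A=A^\phi$. By $\phi_V\phi_U=\phi_{U+V}$, the leading coefficient of any $\phi(a)$ is invariant. Hence we can choose $u\in S^{-1}A$ such that $\phi(u)$ has the least possible positive degree and is monic. Comparing the degrees of the $\phi(u^i)$ shows that $u$ is transcendental over $K$.

For $0\neq a\in S^{-1}A$, divide: $\phi(a)=\phi(u)G+H$ with $\deg H<\deg\phi(u)$. Applying $\phi_V$, or substituting $U+V$ for $U$, gives in either case the division of $\phi_{U+V}(a)$ by $\phi_{U+V}(u)$ as polynomials in $U$. So $\phi_V(G)=G(U+V)$ and $\phi_V(H)=H(U+V)$. Setting $U=0$ gives $G=\phi(G(0))$ and $H=\phi(H(0))$. Thus $a=uG(0)+H(0)$, where $H(0)\in K$ by minimality and $G(0)\in K[u]$ by induction on $\deg\phi(a)$.
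\end{proof}

The next lemma compares two ways of writing a field as a rational function field in one variable.

\begin{lem}\label{norm}
Let $x,z$ be algebraically independent over $k$. Suppose that $k(x,z)=K(u)$, where $K\supseteq k$ is a subfield, $u$ is transcendental over $K$ and $x\in K[u]\setminus K$. Let
$$
f=az^n+\cdots\in K\setminus k,\qquad g=bz^m+\cdots\in K[u]
$$
be elements of $k(x)[z]$ with leading coefficients $a,b\in k(x)^*$. Then $n\ge1$, and $b^n/a^m$ is a polynomial in $x$ of degree at most $n\deg_ug/\deg_ux$.
\end{lem}

\begin{proof}
As $x$ is transcendental over $K$, we have $f\notin k(x)$. So $n\ge1$, the elements $x,f$ are algebraically independent, and $[k(x,z):k(x,f)]=n$. We compute the norm $N(g)$ for this extension in two ways.

Write $f=F(z)$ with $F\in k(x)[Z]$. The minimal polynomial of $z$ over $k(x,f)$ is $a^{-1}(F(Z)-f)$. If $\zeta_1,\dots,\zeta_m$ are the roots of $g$ in an algebraic closure of $k(x)$, the product formula for the resultant gives
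$$
N(g)=\pm\, b^na^{-m}\prod_{j=1}^m\bigl(F(\zeta_j)-f\bigr).
$$
Thus $N(g)\in k(x)[f]$, and its leading coefficient in $f$ is $\pm b^n/a^m$.

On the other hand, $[K:k(f)]=[K(x):k(x,f)]=n/\deg_ux$, and $K[u]$ is a free $k(f)[x]$-module of rank $n$. The determinant of multiplication by $g$ on this module is $N(g)$. Hence $N(g)\in k(f)[x]$ and, by the Smith normal form,
$$
\deg_xN(g)=\dim_{k(f)}K[u]/(g)=n\deg_ug/\deg_ux .
$$
So $N(g)\in k(x)[f]\cap k(f)[x]=k[x,f]$, and each of its coefficients with respect to $f$ is a polynomial in $x$ of at most this degree.
\end{proof}

\section{Main Theorems}

From now on $d,e\ge1$ and
\begin{equation}\label{B}
B=\frac{k[X,Y,Z,T]}{(X^dY-P(X,Z),\,X^eT-Q(X,Y,Z))},
\end{equation}
where $P$ is monic in $Z$ of degree $r\ge1$ and $Q$ is monic in $Y$ of degree $s\ge1$. Double Danielewski surfaces are the case $r,s\ge2$. We write $x,y,z,t$ for the residue classes of the variables, and put
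$$
R=k[x,y,z],\qquad I=(x^e,Q(x,y,z))R .
$$
Section \ref{secml} treats $\ml(B)$. Section \ref{seciso} treats isomorphisms, automorphisms and stable isomorphisms.

\subsection{The $\ml$-invariant}\label{secml}

\begin{lem}\label{domain}
We have $R\cong k[X,Y,Z]/(X^dY-P)$, and $B$ is the subring $R[x^{-e}I]$ of $k[x,x^{-1},z]$, with $x,z$ algebraically independent.
\end{lem}

\begin{proof}
If $\xi$ is a non-zero-divisor of a ring $A$ and $\eta$ is a non-zero-divisor of $A/\xi A$, then $\xi$ is a non-zero-divisor of $A/\eta A$: from $\xi a=\eta b$ we get $b=\xi c$, so $a=\eta c$. Apply this with $\xi=X$, first to $\eta=X^dY-P$ and then, in the quotient, to $\eta=X^eT-Q$. This is allowed because $P(0,Z)$ is monic in $Z$, and $Q(0,Y,Z)$ is monic in $Y$ over $k[Z,T]/(P(0,Z))$. So both $k[X,Y,Z]/(X^dY-P)$ and $B$ embed in their localizations at $x$, and solving the equations shows that each localization is $k[x,x^{-1},z]$.
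\end{proof}

Since $Q$ may have large degree in $Z$, we first replace it by a reduced polynomial. This is a form of Weierstrass preparation.

\begin{lem}\label{prep}
There is $\Qc\in k[X,Y,Z]$, monic in $Y$ of degree $s$ and with $\deg_Z\Qc<r$, such that $I=(x^e,\Qc(x,y,z))R$. The element $\tc=\Qc(x,y,z)/x^e$ satisfies $B=R[\tc]$ and $\tc=\alpha t+\beta$, where $\alpha\in1+xR$ and $\beta\in R$.
\end{lem}

\begin{proof}
Let $M$ be the $k[x]$-span of the $z^iy^j$ with $i<r$ and $j<s$. As $P$ and $Q$ are monic, $R=M+QR+xR$, and by iteration $R=M+QR+x^eR$. Write $y^s=m+\alpha Q+x^e\beta$ with $m\in M$, and put $\Qc=y^s-m$. In $R/xR=\bigl(k[Z]/(P(0,Z))\bigr)[Y]$ we have $\Qc=\alpha Q$, with $Q$ and $\Qc$ both monic of degree $s$. So $\alpha\in1+xR$. Hence $\alpha$ is a unit modulo $x^e$, and the assertions follow.
\end{proof}

If $\deg_ZQ<r$ already, we take $\Qc=Q$ and $\tc=t$. Write each integer $n\ge0$ uniquely as $n=i+rj+rsl$ with $0\le i<r$, $0\le j<s$, $l\ge0$, and set
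$$
v_n=z^iy^j(\tc)^l,\qquad p_n=dj+(ds+e)l .
$$

\begin{lem}\label{basis}
As a polynomial in $z$, the element $v_n$ has leading term $x^{-p_n}z^n$. The $v_n$ form a $k[x]$-basis of $B$. Hence $v_0,\dots,v_n$ form a basis of the module of elements of $z$-degree at most $n$.
\end{lem}

\begin{proof}
The leading term of $y$ is $x^{-d}z^r$. Since $i+rj<rs$ for $i<r$ and $j<s$, the leading term of $\tc$ is $x^{-ds-e}z^{rs}$. This gives the first assertion, and with it linear independence. The relations allow us to replace $z^r$ by $x^dy$, and $y^s$ by $x^e\tc$, up to $k[x]$-combinations of monomials in $z,y$ of smaller $z$-degree. So every monomial $z^iy^j(\tc)^l$ lies in the span of the $v_n$, by lexicographic induction on $(i+rj+rsl,\,i,\,j)$.
\end{proof}

In particular $B\cap k(x)=k[x]$, and therefore $B^*=k^*$.

Order the monomials $x^cz^n$ first by $n$ and then by $c$. If $0\ne g\in B$ has leading monomial $x^cz^n$, define its \emph{weight} by
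$$
\omega(g)=c+\mu n,\qquad\text{where }\mu=\frac{ds+e}{rs}.
$$
The weight is additive on products, and
$$
\omega(x)=1,\qquad\omega(z)=\mu,\qquad\omega(y)=e/s,\qquad\omega(\tc)=0 .
$$
The hypothesis of \cite{GS} for the $\ml$-invariant can be written as
\begin{equation}\label{hyp}
r\ge2,\qquad\text{or}\qquad s\ge2\text{ and }e\ge2 .
\end{equation}

\begin{lem}\label{weight}
Let $0\ne g\in B$.
\begin{enumerate}
\item[\rm(i)] We have $\omega(g)\ge0$. If $\omega(g)=0$, then $rs$ divides $\deg_zg$.
\item[\rm(ii)] If {\rm(\ref{hyp})} holds and $\deg_zg\equiv-1\pmod{rs}$, then $\omega(g)\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\deg_zg=n=i+rj+rsl$ as above. By Lemma \ref{basis}, $\omega(g)\ge\omega(v_n)=i\mu+je/s$, which gives (i). In (ii) we have $i=r-1$ and $j=s-1$, so $\omega(g)\ge d+e-\mu$. If $r\ge2$, then $\mu\le(d+e)/2$. If $s,e\ge2$, then $\mu\le d+e/2$. In both cases $d+e-\mu\ge1$.
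\end{proof}

\begin{thm}\label{ml}
If {\rm(\ref{hyp})} holds, then $B^\phi=k[x]$ for every non-trivial exponential map $\phi$ on $B$, and $\ml(B)=k[x]$.
\end{thm}

\begin{proof}
Take $K$ and $u$ as in Lemma \ref{slice}, so that $B\subseteq K[u]$ and $k(x,z)=K(u)$. Suppose that $x\notin K$. As $B$ has transcendence degree two, there is $f\in B^\phi\setminus k$. Lemma \ref{norm} says that $\deg_zf\ge1$ and that, for every non-zero $g\in B$,
$$
0\le\omega(g)-\frac{\deg_zg}{\deg_zf}\,\omega(f)\le\frac{\deg_ug}{\deg_ux}.
$$
Taking $g=\tc$ gives $\omega(f)\le0$, so $\omega(f)=0$. Therefore
\begin{equation}\label{key}
0\le\omega(g)\le\frac{\deg_ug}{\deg_ux}\qquad\text{for all non-zero }g\in B .
\end{equation}

Expand $z^{rs-1}$ in powers of $x$ by repeated division in $K[u]$, and clear denominators. We obtain
$$
hz^{rs-1}=\sum_jg_jx^j,\qquad 0\ne h\in B^\phi,\quad g_j\in B,\quad\deg_ug_j<\deg_ux,
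$$
where zero terms are omitted. By (\ref{key}), $\omega(h)=0$ and $0\le\omega(g_j)<1$. The summand $g_jx^j$ has weight in $[j,j+1)$, so the summands have distinct leading monomials. One of these is then the leading monomial of $hz^{rs-1}$. For the corresponding $j$, Lemma \ref{weight}(i) gives
$$
\deg_zg_j=\deg_zh+rs-1\equiv-1\pmod{rs}.
$$
By Lemma \ref{weight}(ii), $\omega(g_j)\ge1$. This is a contradiction.

Hence $x\in K$. An invariant of positive $z$-degree would make $k(x,z)$ algebraic over $K$, so $B^\phi=B\cap k(x)=k[x]$.

It remains to see that a non-trivial exponential map exists. The map $x\mapsto x$, $z\mapsto z+x^{d+e}U$ on $k[x,x^{-1},z]$ sends $y$ into $y+x^eB[U]$, and hence $t$ into $B[U]$. So it restricts to one on $B$.
\end{proof}

\subsection{Isomorphism classes and cancellation}\label{seciso}

Let $B_1$ and $B_2$ be two rings of the form (\ref{B}). An index $1$ or $2$ marks the data belonging to each.

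\begin{thm}\label{iso}
Let $r_1,r_2\ge2$ and let $\psi:B_2\to B_1$ be an isomorphism.
\begin{enumerate}
\item[\rm(I)] We have $r_1=r_2=:r$, $s_1=s_2=:s$ and $d_1+e_1=d_2+e_2$. There are $\lambda,\gamma\in k^*$ and $\delta\in k[X]$ with
$$
\psi(x_2)=\lambda x_1,\qquad\psi(z_2)=\gamma z_1+\delta(x_1).
$$
\item[\rm(II)] If $s\ge2$, then $d_1=d_2=:d$ and $e_1=e_2=:e$. With $\nu=\lambda^{-d}\gamma^r$, we have
$$
\psi(y_2)=\nu y_1+g(x_1,z_1),\qquad\psi(\tc_2)=\lambda^{-e}\nu^s\tc_1+h
$$
for some $h\in R_1$ and $g\in k[X,Z]$ with $\deg_Zg<r$. Moreover,
\begin{enumerate}
\item[\rm(i)] $P_2(\lambda X,\gamma Z+\delta)=\gamma^rP_1+\lambda^dX^dg$;
\item[\rm(ii)] $Q_2(\lambda X,\nu Y+g,\gamma Z+\delta)$ and $Q_1$ generate the same ideal of $k[X,Y,Z]/(X^e,X^dY-P_1)$.
\end{enumerate}
\end{enumerate}
Conversely, if $B_1,B_2$ have the same $(d,e,r,s)$, and {\rm(i)}, {\rm(ii)} hold for some $\lambda,\gamma\in k^*$, $\delta\in k[X]$ and $g\in k[X,Z]$, then $B_1\cong B_2$.
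\end{thm}

\begin{proof}
Identify $B_2$ with $B_1$ through $\psi$. Theorem \ref{ml} gives $k[x_1]=k[x_2]$, and after localizing, $k(x_1)[z_1]=k(x_1)[z_2]$. So the $z_1$-degree and the $z_2$-degree agree. By Lemma \ref{basis}, each of $v_{1,n}$ and $v_{2,n}$ freely generates the $k[x_1]$-module of elements of degree $\le n$ modulo those of degree $<n$. Thus
\begin{equation}\label{tri}
v_{2,n}\in\kappa_nv_{1,n}+\sum_{m<n}k[x_1]\,v_{1,m},\qquad\kappa_n\in k^* .
\end{equation}
For $n=1$ this reads $z_2=\gamma z_1+\delta(x_1)$. Comparing leading coefficients in (\ref{tri}) then gives
$$
\gamma^nx_2^{-p_{2,n}}=\kappa_nx_1^{-p_{1,n}}\qquad\text{for all }n .
$$
As $x_2$ is linear in $x_1$ and the exponents are not all zero, $x_2=\lambda x_1$ and $p_{1,n}=p_{2,n}$ for all $n$. Now for any ring (\ref{B}) and $n\ge1$,
$$
p_n-p_{n-1}=
\begin{cases}
0&\text{if }r\nmid n,\\
d&\text{if }r\mid n\text{ and }rs\nmid n,\\
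d+e&\text{if }rs\mid n .
\end{cases}
$$
This sequence is first non-zero at $n=r$, and first attains its maximum $d+e$ at $n=rs$. If $s\ge2$, its value at $n=r$ is $d$. This proves (I) and the first sentence of (II).

Let $s\ge2$. The cases $n=r$ and $n=rs$ of (\ref{tri}) are the formulas for $y_2$ and $\tc_2$. Multiplying the first by $x_2^d$ gives (i). It also shows that $R_1=R_2$. Multiplying the second by $x_2^e$ gives $I_1=I_2$ by Lemma \ref{prep}, and this is (ii).

For the converse, consider the isomorphism $k[x_2^{\pm1},z_2]\to k[x_1^{\pm1},z_1]$ given by the formulas in (I). By (i) it sends $y_2$ to $\nu y_1+g(x_1,z_1)$, and so maps $R_2$ onto $R_1$. By (ii) it maps $I_2$ onto $I_1$. By Lemma \ref{domain} it maps $B_2$ onto $B_1$.
\end{proof}

\begin{cor}\label{distinct}
Let $A=k[X,Z,V]/(X^nV-F(X,Z))$ with $n\ge2$ and $F(0,Z)\ne0$. If $r,s\ge2$, then $B\not\cong A$.
\end{cor}

\begin{proof}
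Write $F=F_0(Z)+XF_1(X,Z)$. After rescaling $V$ we may take $F_0$ monic. If $F_0=1$, then $X$ is a non-constant unit of $A$, whereas $B^*=k^*$. Otherwise the equations $XY=F_0$ and $X^{n-1}V=Y+F_1$ present $A$ in the form (\ref{B}), with second equation of degree one in $Y$. If $\deg F_0\ge2$, apply Theorem \ref{iso}(I). If $\deg F_0=1$, then $A=k^{[2]}$ by Lemma \ref{basis}, so $\ml(A)=k$ and Theorem \ref{ml} applies.
\end{proof}

We turn to automorphisms.

\begin{thm}\label{auto}
Let $r,s\ge2$ and let $\psi$ be an automorphism of $B$. Then:
\begin{enumerate}
\item[\rm(i)] $\psi(x)=\lambda x$ for some $\lambda\in k^*$;
\item[\rm(ii)] $\psi$ maps each of $k[x,z]$, $(x^d,P(x,z))k[x,z]$, $R$ and $I$ onto itself;
\item[\rm(iii)] $\psi(t)=at+b$ with $a\in k^*+xR$ and $b\in R$. In particular $a$ is a unit modulo $x^e$. If $\deg_ZQ<r$, one can take $a\in k^*$.
\end{enumerate}
\end{thm}

\begin{proof}
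Apply Theorem \ref{iso} with $B_1=B_2=B$. This gives (i), (ii) and $\psi(\tc)\in k^*\tc+R$. By Lemma \ref{prep}, each of $t$ and $\tc$ is a multiple of the other by an element of $1+xR$, up to an element of $R$. This gives (iii).
\end{proof}

\begin{rem}\label{sharp}
{\em
The restrictions on $r$ and $s$ in Theorem \ref{iso} are those of \cite[Theorem 2.3]{GS2}. They cannot be dropped, by the examples in \cite[Remark 2.5]{GS2}.

In Theorem \ref{auto}(iii), invertibility of $a$ modulo $x^e$ is what the proof of \cite[Theorem 2.4]{GS2} establishes. The wording there asks for $a$ to be constant modulo $x^e$, and this can fail. Take $d=1$, $e=2$, $P=Z^2$ and $Q=Y^2+YZ^2$, so that $\tc=y^2/x^2$ and $t=(1+x)\tc$. The automorphism $x\mapsto\lambda x$, $z\mapsto z$ sends $t$ to $\lambda^{-4}(1+\lambda x)\tc$. Since $y$ is a non-zero-divisor modulo $xR$, this element lies in $kt+R$ only when $\lambda=1$.
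}
\end{rem}

\begin{thm}\label{endo}
An endomorphism $\psi$ of $B$ with $\psi(x)\in k^*x$ and $\psi(k[x,z])=k[x,z]$ is an automorphism.
\end{thm}

\begin{proof}
We have $\psi(z)=\gamma z+\delta(x)$ with $\gamma\in k^*$. So $\psi$ is the restriction of an automorphism of $k[x,x^{-1},z]$, and the leading term of $\psi(v_n)$ is a non-zero constant times that of $v_n$. By Lemma \ref{basis} and induction on $n$, every $v_n$ lies in $\psi(B)$.
\end{proof}

For the stable isomorphisms we recall Hensel's lemma in the form needed.

\begin{lem}\label{hensel}
Let $A$ be a ring, $x\in A$, and $F$ a system of $m$ polynomials in $m$ variables over $A$. Let $\mathbf a\in A^m$ be a zero of $F$ modulo $x$ at which the Jacobian matrix $J$ is invertible modulo $x$. Then for every $N\ge1$ there is a zero $\mathbf b\equiv\mathbf a\pmod x$ of $F$ modulo $x^N$, and it is unique modulo $x^N$.
\end{lem}

\begin{proof}
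For $\mathbf b\equiv\mathbf a\pmod x$ we have $F(\mathbf b+x^N\mathbf c)\equiv F(\mathbf b)+x^NJ\mathbf c\pmod{x^{N+1}}$, which gives existence by induction. For two such zeros, $F(\mathbf b)-F(\mathbf b')=J'(\mathbf b-\mathbf b')$ with $J'\equiv J\pmod x$, and $J'$ is invertible modulo $x^N$.
\end{proof}

The separability hypothesis of \cite{GS} is the following, where subscripts denote partial derivatives:
\begin{equation}\label{sep}
\begin{gathered}
(P(0,Z),\,P_Z(0,Z))=k[Z],\\
(P(0,Z),\,Q(0,Y,Z),\,Q_Y(0,Y,Z))=k[Y,Z].
\end{gathered}
\end{equation}
It implies that $P_Z(x,z)$ and $Q_Y(x,y,z)$ are units modulo $xB$.

\begin{thm}\label{stable}
Let $B_1$ and $B_2$ be defined by the same $P$ and $Q$, satisfying {\rm(\ref{sep})}, and by arbitrary exponents $(d_1,e_1)$ and $(d_2,e_2)$. Then $B_1^{[1]}\cong B_2^{[1]}$.
\end{thm}

\begin{proof}
Place both rings in $k[x,x^{-1},z_1,z_2]$, with $x_1=x_2=x$ and $z_1,z_2$ independent variables. Let $W$ be the subring generated by
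$$
B_1,\qquad B_2,\qquad\frac{z_1-z_2}{x},\qquad\frac{y_1-y_2}{x}.
$$
The definition is symmetric, so it suffices to prove that $W=B_1^{[1]}$. Write $d=d_2$, $e=e_2$, and consider the system
\begin{equation}\label{sys}
P(x,Z)-x^dY=0,\qquad Q(x,Y,Z)=0 .
\end{equation}
Modulo $xB_1$ it has the solution $(y_1,z_1)$, at which its Jacobian determinant is the unit $\pm P_ZQ_Y$. Lemma \ref{hensel} lifts this to a solution $(\eta,\zeta)\in B_1^2$ modulo $x^{d+e}B_1$. The element
$$
w=\frac{z_2-\zeta}{x^{d+e}}
$$
is transcendental over $B_1$. We show that $W=B_1[w]$.

First take congruences in $B_1[w]$. We have $z_2\equiv\zeta\pmod{x^{d+e}}$, so
$$
x^dy_2=P(x,z_2)\equiv P(x,\zeta)\equiv x^d\eta\pmod{x^{d+e}} .
$$
Thus $y_2\in\eta+x^eB_1[w]$. Then $x^et_2=Q(x,y_2,z_2)\equiv Q(x,\eta,\zeta)\equiv0\pmod{x^e}$, so $t_2\in B_1[w]$. Also $(y_2,z_2)\equiv(\eta,\zeta)\equiv(y_1,z_1)\pmod x$. Hence $W\subseteq B_1[w]$.

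Now take congruences in $W$. Both $(y_2,z_2)$ and $(\eta,\zeta)$ solve (\ref{sys}) modulo $x^e$, and both are congruent to $(y_1,z_1)$ modulo $x$. By the uniqueness in Lemma \ref{hensel}, $y_2\equiv\eta\pmod{x^e}$. Consequently $z_2$ and $\zeta$ both solve the single equation $P(x,Z)=x^d\eta$ modulo $x^{d+e}$. Since $P_Z(x,z_1)$ is a unit modulo $x$, uniqueness now gives $z_2\equiv\zeta\pmod{x^{d+e}}$. That is, $w\in W$.
\end{proof}

Theorems \ref{iso} and \ref{stable} together give the failure of cancellation.

\begin{cor}\label{cancel}
Fix $P$ and $Q$ satisfying {\rm(\ref{sep})}, with $r,s\ge2$, and write $B_{d,e}$ for the ring {\rm(\ref{B})}. The rings $B_{d,e}$, for $d,e\ge1$, are pairwise non-isomorphic, while the rings $B_{d,e}^{[1]}$ are all isomorphic. In particular, $B_{d,e}\not\cong B_{d,e+1}$ and $B_{d,e}^{[1]}\cong B_{d,e+1}^{[1]}$.
\end{cor}

\end{document}
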